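\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global well-posedness for the Euler-Korteweg system
with small irrotational data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audiard and Haspot proved that small irrotational perturbations of a stable
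constant state of the Euler-Korteweg system are global in dimension $d\geq 3$.
We give a short proof of their theorem, and remove one of its hypotheses in
dimensions $3$ and $4$. The main ingredient is an algebraic identity satisfied
by the quadratic phases, which shows that the conservative form of the equations
is a null structure. It replaces the preliminary normal form, the decomposition
into non resonant regions and the estimates of singular multipliers.
\end{abstract}

\tableofcontents

\section{Introduction}

An inviscid capillary fluid with density $\rho$ and velocity $u$ is governed by
the Euler-Korteweg system
\begin{equation}\label{EK}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_tu+u\cdot\n u+\n g(\rho)
 =\n\Big(K(\rho)\Delta\rho+\frac12K'(\rho)|\n\rho|^2\Big),\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{aligned}\right.
\qquad x\in\R^d,
\end{equation}
where $g$ is the chemical potential and $K>0$ the capillarity. We are concerned
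with irrotational flows close to a state $(\rho_c,0)$ such that $g'(\rho_c)>0$.
For $K$ proportional to $1/\rho$ and $g$ affine, the system is a form of the
Gross-Pitaevskii equation, and small global solutions were obtained from this
correspondence in \cite{AH2}. The general, quasi-linear, case was settled for
$d\geq3$ by Audiard and Haspot \cite{AH}. Their theorem is the subject of this
article. The only other proof we know of is the extension to small vorticity
in \cite{A}, which builds on the estimates of \cite{AH}. For related questions
we refer to \cite{Song} (zero sound speed) and \cite{KTY} (lifespan for non
localized data).

As in \cite{AH}, we start from the local theory of Benzoni-Gavage, Danchin and
Descombes. A weak form of their continuation criterion is enough.

\begin{theo}[\cite{BDD}]\label{local}
Let $s>1+d/2$, and let $I\subset(0,\infty)$ be an open interval containing
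$\rho_c$, on which $g,K$ are smooth and $K>0$. If
$(\rho_0-\rho_c,u_0)\in H^{s+1}\times H^s$ and $\rho_0$ has values in a compact
subset of $I$, then for some $T>0$ the system \eqref{EK} has a unique solution
with
\[
(\rho-\rho_c,u)\in C([0,T],H^{s+1}\times H^s)\cap C^1([0,T],H^{s-1}\times H^{s-2}).
\]
A solution on a bounded interval $[0,T^*)$ extends beyond $T^*$ in this class if
$\rho$ stays in a compact subset of $I$ and
$\|\rho-\rho_c\|_{W^{2,\infty}}+\|u\|_{W^{1,\infty}}$ stays bounded.
\end{theo}

\paragraph{Energy and decay}
In suitable units and unknowns, \eqref{EK} takes the form
$\p_tz-iHz=\cN$, where $H(\xi)=|\xi|\sqrt{1+|\xi|^2}$ and $\cN$ is at least
quadratic. High Sobolev norms stay bounded as long as $\|z\|_{W^{2,\infty}}$,
or a slightly stronger norm, is integrable in time. For $d\geq5$ this follows
from linear dispersion, by the method of Klainerman-Ponce \cite{KP} and Shatah
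\cite{Sh}. For $d=3,4$ one also controls $xf$ in an $L^2$ based space, where
$f=e^{-itH}z$ is the profile.

\paragraph{Resonances}
On the Fourier side, the quadratic terms in $\p_tf$ oscillate with the phases
\[
\Omega(\xi,\eta)=H(\xi)\mp H(\eta)\mp H(\xi-\eta),
\]
and multiplication by $x$ produces the growing factor $t\n_\xi\Omega$. The
method of space-time resonances, due to Germain-Masmoudi-Shatah \cite{GMS} and
Gustafson-Nakanishi-Tsai \cite{GNT3}, compensates for it by integrating by parts
in $t$ where $\Omega\neq0$, and in $\eta$ where $\n_\eta\Omega\neq0$.

The proof in \cite{AH} follows \cite{GNT3}. A normal form first makes the
nonlinearity vanish at $\xi=0$. The three frequencies are then localized
dyadically and sorted into regions, some of them thin angular sectors. The
resulting symbols are singular, and are treated with a multiplier theorem with
loss \cite{GP}. This analysis is needed once for the decay, and once more for
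the weighted norm, where much of it is quoted from \cite{GNT3}. For semi-linear
equations it was refined by Killip-Murphy-Visan \cite{KMV}, while
Guo-Hani-Nakanishi \cite{GHN} replaced weights by angular regularity.

\paragraph{The present approach}
We make three changes.
\begin{enumerate}
\item We take $z$ linear in $(\rho-\rho_c,u)$. Since \eqref{EK} is a system of
conservation laws in these unknowns, $\cN$ has a factor $|\xi|$ from the start.
\item For every choice of signs, and at all frequencies,
\begin{equation}\label{intro}
|\xi|\,\n_\xi\Omega=A\,\Omega+\sum_{i=1}^dB_i\,\p_{\eta_i}\Omega,
\end{equation}
where $A$ and the $B_i$ are built from smooth symbols and Riesz transforms
(Lemma \ref{identity}). The two integrations by parts can thus be done without
any cut-off and without dividing by anything. H\"older's inequality then
suffices for the bilinear estimates.
\item We only ask for decay in an $L^2$ sense in time. Such decay follows from
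the weighted estimate by a linear argument, so that no second analysis of the
resonances is required.
\end{enumerate}
The idea of expressing a null condition by a relation such as \eqref{intro}
comes from the work of Pusateri and Shatah on wave systems \cite{PS}; see also
\cite{GMS2}. To our knowledge it had not been noticed that \eqref{intro} holds,
with regular coefficients, for the dispersion relation $H$. The energy estimate
is a scalar version of the gauge method of \cite{BDD}, in the form without
linear growth obtained in \cite{AH}, and the argument for $d\geq5$ is that of
\cite{AH}. We prove both, so that we rely only on Theorem \ref{local}, the
linear dispersive estimate of \cite{GNT1} and textbook inequalities.

\paragraph{Plan of the article}
Section \ref{secresults} contains the statements and the tools. The equation
for $z$ and the energy estimate are derived in Section \ref{secenergy}, and
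Section \ref{seclarge} treats $d\geq5$. The proof for $d=3,4$ occupies Section
\ref{seclow}, which gathers the estimates that do not depend on the phases, and
Section \ref{secquad}, where \eqref{intro} is proved and used.

\section{Statements, tools and notations}\label{secresults}

\paragraph{The results}
\begin{assumption}
The functions $g$ and $K$ are smooth near $\rho_c>0$, with $K(\rho_c)>0$ and
$g'(\rho_c)>0$. The initial velocity $u_0$ is irrotational.
\end{assumption}

\begin{theo}\label{thlarge}
Let $d\geq5$, and let $k,n$ be integers with $k>2+d/4$ and $2n+1\geq k+2+d/2$.
For $\delta>0$ small enough, the condition
\[
\|u_0\|_{H^{2n}\cap W^{k-1,4/3}}+\|\rho_0-\rho_c\|_{H^{2n+1}\cap W^{k,4/3}}
\leq\delta
\]
implies that the solution of \eqref{EK} is global and satisfies
$\|\rho-\rho_c\|_{L^\infty(\R^+\times\R^d)}\leq\rho_c/2$.
\end{theo}

\begin{theo}\label{thlow}
Let $d\geq3$, and let $n$ be a sufficiently large integer. For $\delta>0$ small
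enough, the condition
\[
\|u_0\|_{H^{2n}}+\|\rho_0-\rho_c\|_{H^{2n+1}}+\|xu_0\|_{L^2}
+\|x(\rho_0-\rho_c)\|_{L^2}\leq\delta
\]
implies that the solution of \eqref{EK} is global and satisfies
$\|\rho-\rho_c\|_{L^\infty(\R^+\times\R^d)}\leq\rho_c/2$.
\end{theo}

\begin{rmq}
Theorem \ref{thlarge} is Theorem 2.1 of \cite{AH}. Theorem \ref{thlow} contains
Theorem 2.2 of \cite{AH}, where $d=3,4$ and $(\rho_0-\rho_c,u_0)$ is in addition
required to be small in $W^{k,p'}\times W^{k-1,p'}$, with $p>2d/(d-2)$. Neither
statement specifies $n$. Our value is explicit, but it is not optimized and is
much larger than the one suggested in \cite{AH}.
\end{rmq}

\begin{rmq}\label{rmqscat}
We also prove scattering. In both theorems the profile $f(t)$ defined in
\eqref{defz} converges in $H^s$, for all $s<2n+1$, as $t\to\infty$. In Theorem
\ref{thlow}, $xf(t)$ converges in $L^2$.
\end{rmq}

\paragraph{Notations and classical inequalities}
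We write $\jb{x}=(1+|x|^2)^{1/2}$, $D=-i\n$, $\Lambda=\jb{D}$ and
$H=|D|\Lambda$. The norm of $L^q$ is $\|\cdot\|_q$, and
$W^{s,q}=\Lambda^{-s}L^q$ for $s\in\R$ and $1<q<\infty$. The Riesz transforms
and $|D|\Lambda^{-1}$ are bounded on these spaces, and
$W^{d,q}\subset L^q\cap L^\infty$. We set $z^+=z$ and $z^-=\overline z$.

We use the usual product and composition rules (see \cite{Taylor}): for
$|\alpha|+|\beta|\leq j$, and $G$ smooth with $G(0)=0$,
\begin{equation}\label{moser}
\begin{aligned}
\|\p^\alpha\va\,\p^\beta\psi\|_2
 &\lesssim\|\va\|_\infty\|\psi\|_{H^j}+\|\va\|_{H^j}\|\psi\|_\infty,\\
\|\va\psi\|_{W^{j,4/3}}&\lesssim\|\va\|_4\|\psi\|_{H^j}+\|\va\|_{H^j}\|\psi\|_4,\\
\|G(\va)\|_{H^j}&\leq C(\|\va\|_\infty)\|\va\|_{H^j}.
\end{aligned}
\end{equation}
Since $d\geq3$, Hardy's inequality in the Fourier variable gives
\begin{equation}\label{hardy}
\||D|^{-1}\va\|_2+\big\|x\,\p_i|D|^{-1}\va\big\|_2\lesssim\|x\va\|_2,
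\end{equation}
and since $|\n H(\xi)|\lesssim\jb{\xi}$,
\begin{equation}\label{xH}
\|xe^{itH}\va\|_{H^s}\lesssim\|x\va\|_{H^s}+|t|\,\|\va\|_{H^{s+1}}.
\end{equation}
Finally, if $P$ is a Fourier multiplier with a smooth symbol of order $j$, and
all derivatives of positive order of a function $w$ are bounded, then the
commutator $[P,w]$ maps $H^{j-1}$ to $L^2$. Its norm depends on $w$ only through
these bounds.

\paragraph{Dispersion}
\begin{theo}[\cite{GNT1}, Theorem 2.1]
For $2\leq q<\infty$ and $t\neq0$,
\begin{equation}\label{disp}
\|e^{itH}\va\|_q\lesssim|t|^{-d(1/2-1/q)}\|\va\|_{q'}.
\end{equation}
\end{theo}
\noindent The estimate in \cite{GNT1} is slightly stronger, and is stated for
$\sqrt{-\Delta(2-\Delta)}$ in Besov spaces. A dilation and the embeddings
$\dot B^0_{q,2}\subset L^q$, $L^{q'}\subset\dot B^0_{q',2}$ give \eqref{disp}.

\paragraph{Bilinear multipliers}
Put $\xi_1=\eta$ and $\xi_2=\xi-\eta$. To a symbol $m$ we associate the operator
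\[
\widehat{m[\va,\psi]}(\xi)
=\int m(\xi_1,\xi_2)\,\widehat\va(\xi_1)\widehat\psi(\xi_2)\,d\eta .
\]
Call a function of $(\xi_1,\xi_2)\in\R^{2d}$ \emph{regular} if it is smooth and
each of its derivatives grows at most polynomially. Let $\cA$ be the algebra of
polynomials, with regular coefficients, in the components of
\[
\xi/|\xi|,\qquad\xi_1/|\xi_1|,\qquad\xi_2/|\xi_2|.
\]
It contains $|\xi|=\xi\cdot\xi/|\xi|$, and likewise $|\xi_1|$ and $|\xi_2|$. A
regular function bounded below by a positive constant is invertible in $\cA$.
In the variables $(\xi,\eta)$, differentiation gives, for $m\in\cA$,
\begin{equation}\label{deriv}
\p_{\eta_i}m,\ \p_{\xi_i}(|\xi|m)\ \in\ \cA+|\xi_1|^{-1}\cA+|\xi_2|^{-1}\cA .
\end{equation}

\begin{lemma}\label{bilinear}
Let $m\in\cA$. For every integer $\ell$ larger than a number depending only on
$m$ and $d$, every integer $j\geq0$ and every $1<p<\infty$,
\[
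\|m[\va,\psi]\|_{H^{-j}}\lesssim\|\va\|_{H^{\ell-j}}\|\psi\|_{W^{\ell+j,p}},
\qquad
\|m[\va,\psi]\|_2\lesssim\|\va\|_{W^{\ell,4}}\|\psi\|_{W^{\ell,4}}.
\]
The roles of $\va$ and $\psi$ can be exchanged.
\end{lemma}

\begin{proof}
The Riesz transforms are bounded on all these spaces, so we may assume that $m$
is regular. For $\ell_0$ large, $m\jb{\xi_1}^{-\ell_0}\jb{\xi_2}^{-\ell_0}$
belongs to $H^{d+1}(\R^{2d})$, hence is the Fourier transform of an integrable
function. Thus $m[\va,\psi]$ is an integral, against a finite measure, of
products of translates of $\Lambda^{\ell_0}\va$ and $\Lambda^{\ell_0}\psi$. For
$\ell\geq\ell_0+d$ we conclude by H\"older's inequality and the bound
$\|\va\psi\|_{H^{-j}}\lesssim\|\va\|_{H^{-j}}\|\psi\|_{W^{j,\infty}}$, which is
dual to the Leibniz rule.
\end{proof}

\section{Reformulation and energy estimate}\label{secenergy}

After rescaling $\rho$, $x$ and $t$, and adding a constant to $g$, we have
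\[
\rho_c=1,\qquad K(1)=g'(1)=1,\qquad g(1)=0 .
\]
Set $\sigma=\rho-1$ and $N=2n+1$. The velocity remains irrotational, because the
vorticity solves a linear homogeneous transport equation.

\paragraph{Reduction to smooth data}
It suffices to prove, for data in $H^\infty$, that the solution is global and
has size $O(\delta)$ in $L^\infty(\R^+,H^N\times H^{N-1})$. Indeed, mollifying
the data keeps $u_0$ irrotational and multiplies $\delta$ by at most a constant.
The equations bound the time derivatives of the corresponding solutions, so a
subsequence converges, weakly and locally uniformly, to a global solution with
the same bound. The limit lies in the class of Theorem \ref{local} for
$s=2n-1>1+d/2$, so it coincides with the local solution. The continuation
criterion then shows that the latter is global with $s=2n$.

From now on the data are in $H^\infty$. So is the solution during its whole
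lifespan, since the continuation criterion does not depend on $s$.

\paragraph{The equation on $z$}
With $v=\Lambda^{-1}u$, the system \eqref{EK} becomes
\begin{equation}\label{sysV}
\p_t\sigma+\Lambda\dv v=-\dv(\sigma u),\qquad
\p_tv+\Lambda\n\sigma=\Lambda^{-1}\n F,
\end{equation}
where
\[
F=-\frac12|u|^2-\big(g(\rho)-\sigma\big)+\big(K(\rho)-1\big)\Delta\sigma
+\frac12K'(\rho)|\n\sigma|^2 .
\]
We define
\begin{equation}\label{defz}
z=\sigma+i|D|^{-1}\dv v,\qquad f=e^{-itH}z .
\end{equation}
Then $\sigma=\operatorname{Re}z$ and $v=-\n|D|^{-1}\operatorname{Im}z$, so that
$\|z\|_{W^{s,q}}\sim\|\sigma\|_{W^{s,q}}+\|u\|_{W^{s-1,q}}$, and
\begin{equation}\label{eqz}
\p_tz-iHz=\cN:=-\dv(\sigma u)-i|D|\Lambda^{-1}F .
\end{equation}
Fix a compact neighbourhood $J\subset[1/2,3/2]$ of $1$ on which $K$ and $g'$ are
smooth and positive. All our estimates are made on an interval $[0,T]$ where
\begin{equation}\label{standing}
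\rho(t,x)\in J,\qquad
\kappa(t):=\|\sigma(t)\|_{W^{2,\infty}}+\|u(t)\|_{W^{1,\infty}}\leq1 .
\end{equation}
This holds as soon as $\|z\|_{H^N}$ is small. Implicit constants never depend
on $T$.

Both $\dv(\sigma u)$ and $F$ are sums of products of two factors taken among
$u$, $\n u$, $\Delta\sigma$, $G(\sigma)$ and $\n G(\sigma)$, for smooth
functions $G$ with $G(0)=0$. By \eqref{moser},
\begin{equation}\label{estN}
\|\cN\|_{H^{N-2}}\lesssim\kappa\|z\|_{H^N},\qquad
\|\cN\|_{W^{N-2,4/3}}\lesssim\|z\|_{W^{2,4}}\|z\|_{H^N}.
\end{equation}

\begin{prop}\label{energy}
Under \eqref{standing}, for $0\leq t\leq T$,
\[
\|z(t)\|_{H^N}\lesssim\|z(0)\|_{H^N}\exp\Big(C\int_0^t\kappa(s)\,ds\Big).
\]
\end{prop}

\begin{proof}
As in \cite{BDD}, let $l=\int_1^\rho\sqrt{K(y)/y}\,dy$ and
$a=\sqrt{\rho K(\rho)}$. Then $\n l=a\n\rho/\rho$, and
$K\Delta\rho+\frac12K'|\n\rho|^2=a\Delta l+\frac12|\n l|^2$. For a suitable
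potential $\phi$ of $u$, the function $\Psi=\phi+il$ therefore solves
\[
\p_t\Psi+\frac12\n\Psi\cdot\n\Psi+ia\Delta\Psi+g(\rho)=0 .
\]
Apply $\Delta^n$ and write $\Psi_n=\Delta^n\Psi=\phi_n+il_n$:
\begin{equation}\label{Psin}
\p_t\Psi_n+u\cdot\n\Psi_n
+i\big(a\Delta+(\n l+2n\n a)\cdot\n\big)\Psi_n+l_n=\mathcal R .
\end{equation}
Here $\mathcal R$ is a linear combination of $\Delta^n(g(\rho)-l)$ and of terms
$\p^\alpha\n^2\Psi\,\p^\beta\n^2\Psi$ and $\p^\alpha\n^2a\,\p^\beta\n^2\Psi$,
with $|\alpha|+|\beta|=2n-2$. Since $g(\rho)-l$ vanishes to second order at
$\rho=1$, \eqref{moser} gives $\|\mathcal R\|_{H^1}\lesssim\kappa\|z\|_{H^N}$.

Let $\omega=\rho a^{2n-1}$. Then $\n(\omega a)=\omega(\n l+2n\n a)$, so the
operator in parentheses in \eqref{Psin} is $-L$, where
$L=-\omega^{-1}\dv(\omega a\n\,\cdot\,)$ is symmetric for the scalar product
$(\cdot,\cdot)$ of $L^2(\omega\,dx)$. The real and imaginary parts of
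\eqref{Psin} are
\[
\p_t\phi_n+(L+1)l_n=\operatorname{Re}\mathcal R-u\cdot\n\phi_n,\qquad
\p_tl_n-L\phi_n=\operatorname{Im}\mathcal R-u\cdot\n l_n .
\]
Consider
\[
E=(L\phi_n,\phi_n)+((L+1)l_n,l_n)=\int\omega\big(a|\n\Psi_n|^2+l_n^2\big)dx .
\]
In $E'$, the two terms $\mp2(L\phi_n,(L+1)l_n)$ cancel. The contributions of
$\mathcal R$, of $\p_t\rho$ and of $(l_n,u\cdot\n l_n)$ are
$O(\kappa\|z\|_{H^N}^2)$. So are the remaining transport terms, because for
$\va=\phi_n$ or $l_n$,
\[
(L\va,u\cdot\n\va)=\int\omega a\sum_{i,j}\p_ju_i\,\p_i\va\,\p_j\va\,dx
-\frac12\int\dv(\omega au)|\n\va|^2dx .
\]
Hence $|E'|\lesssim\kappa\|z\|_{H^N}^2$. The physical energy
\[
E_0=\int\Big(\frac12\rho|u|^2+\frac12K(\rho)|\n\rho|^2+\int_1^\rho g\Big)dx
\]
is conserved, and $E_0\sim\|z\|_{H^1}^2$ since $g'>0$ on $J$. By the composition
rule, $E+E_0\sim\|z\|_{H^N}^2$, and Gronwall's lemma concludes.
\end{proof}

\section{Global well-posedness in dimension at least 5}\label{seclarge}

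We prove Theorem \ref{thlarge}. Its hypotheses give
$\|z(0)\|_{H^N\cap W^{k,4/3}}\lesssim\delta$, as well as
$\kappa\lesssim\|z\|_{W^{k,4}}$ and $H^{N-2}\subset W^{k,4}$. Using this
embedding for $|t|\leq1$, and \eqref{disp} for $|t|\geq1$, we get
\[
\|e^{itH}\va\|_{W^{k,4}}
\lesssim\jb{t}^{-d/4}\big(\|\va\|_{W^{k,4/3}}+\|\va\|_{H^{N-2}}\big).
\]
Suppose that, for some small $\ve$,
\begin{equation}\label{bootlarge}
\sup_{0\leq t\leq T}\big(\|z(t)\|_{H^N}+\jb{t}^{d/4}\|z(t)\|_{W^{k,4}}\big)\leq\ve .
\end{equation}
As $d/4>1$, Proposition \ref{energy} gives $\|z(t)\|_{H^N}\lesssim\delta$, while
Duhamel's formula and \eqref{estN} give
\[
\|z(t)\|_{W^{k,4}}\lesssim\delta\jb{t}^{-d/4}
+\ve^2\int_0^t\jb{t-s}^{-d/4}\jb{s}^{-d/4}ds
\lesssim(\delta+\ve^2)\jb{t}^{-d/4}.
\]
The left hand side of \eqref{bootlarge} is thus at most $C_0(\delta+\ve^2)$. We
take $C_0\geq1$ so large that it is also at most $C_0\delta$ when $T=0$. For
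$\ve=4C_0\delta$ and $\delta$ small, \eqref{bootlarge} improves to the same bound
with $\ve/2$. By continuity it holds during the whole lifespan, which is
infinite by Theorem \ref{local}. Since \eqref{standing} holds at all times,
$|\rho-1|\leq1/2$. \qed

\section[Dimensions 3 and 4: linear decay, cubic terms]
{Dimensions 3 and 4: linear decay, rough weighted bound and cubic terms}
\label{seclow}

We turn to Theorem \ref{thlow}, whose proof is the same for all $d\geq3$. Define
$p\in(2,\infty)$ by $d(1/2-1/p)=4/3$. Let $\ell\geq d+2$ be an integer for which
Lemma \ref{bilinear} applies to the finitely many symbols met in the proof of
Proposition \ref{weighted}. These symbols do not depend on the following
parameters:
\[
\theta=\frac1{35},\qquad\mu=36\ell,\qquad k=\mu+\ell,\qquad
N\geq70(k+\mu+2d)+k+d .
\]
We set $h(t)=\|z(t)\|_{W^{k,p}}$, so that $\kappa\lesssim h$, and
\[
\|z\|_{X_T}=\sup_{0\leq t\leq T}\big(\|z(t)\|_{H^N}+\|xf(t)\|_{H^{-\mu}}\big)
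+\big\|\jb{t}^{4/7}h\big\|_{L^2(0,T)}.
\]
By \eqref{hardy} and the commutator estimate, the data satisfy
\[
\|z(0)\|_{H^N}+\|xz(0)\|_2+\|\jb{x}(\sigma,v)(0)\|_2\lesssim\delta .
\]
Our bootstrap assumption, with $\ve$ small and $\delta\leq\ve$, is
\begin{equation}\label{boot}
\|z\|_{X_T}\leq\ve .
\end{equation}
By the Cauchy-Schwarz inequality, it implies for $0\leq\tau\leq T$
\begin{equation}\label{integrable}
\int_\tau^T\big(\jb{t}^\theta h+\jb{t}h^2\big)dt\lesssim\ve\jb{\tau}^{-3/70}.
\end{equation}
In particular, Proposition \ref{energy} gives
\begin{equation}\label{HN}
\|z(t)\|_{H^N}\lesssim\delta .
\end{equation}

All losses of derivatives will be absorbed by two interpolation inequalities.
For $t\geq0$ and $q\in\{4,p\}$,
\begin{align}
\|\va\|_{H^{\ell-\mu}}
 &\lesssim\jb{t}^\theta\|\va\|_{H^{-\mu}}+\jb{t}^{-1}\|\va\|_2,\label{int1}\\
\|\va\|_{W^{k,q}}
 &\lesssim\jb{t}^\theta\|\va\|_{W^{-\mu-2d,q}}+\jb{t}^{-2}\|\va\|_{H^N}.
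 \label{int2}
\end{align}
To prove \eqref{int1}, split $\va$ smoothly at frequency $\jb{t}^{\theta/\ell}$
and note that $\theta(\mu-\ell)=\ell$. To prove \eqref{int2}, split at frequency
$\jb{t}^{\theta/(k+\mu+2d)}$, and use $H^{k+d}\subset W^{k,q}$ for the high
frequencies.

\subsection{Linear decay}

A single weight gives integrable decay, once we average in time.

\begin{lemma}\label{linear}
For $q\in\{4,p\}$,
\begin{align}
\|e^{itH}\va\|_{W^{-2d,q}}&\lesssim\jb{t}^{-3/4}\|\jb{x}\va\|_2,\label{lin1}\\
\big\|\jb{t}^{3/5}e^{itH}\va\big\|_{L^2(\R^+,W^{-2d,p})}
 &\lesssim\|\jb{x}\va\|_2.\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{disp}, and Sobolev's embedding when $|t|\leq1$,
\begin{equation}\label{disp2}
\|e^{itH}\va\|_{W^{-d,r}}\lesssim\jb{t}^{-d(1/2-1/r)}\|\va\|_{r'},
\qquad2\leq r<\infty .
\end{equation}
Choose first $r$ with $d(1/2-1/r)=3/4$. Then $r\leq q$, so
$W^{-d,r}\subset W^{-2d,q}$. Moreover $\|\va\|_{r'}\lesssim\|\jb{x}\va\|_2$,
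because $\jb{x}^{-1}\in L^{4d/3}$. This proves \eqref{lin1}.

For $r=p$, the rate $\jb{t}^{-4/3}$ in \eqref{disp2} is integrable. The $TT^*$
argument and Young's inequality give
$\|e^{itH}\va\|_{L^2(\R,W^{-d,p})}\lesssim\|\va\|_2$. Let
$\|\jb{x}\va\|_2=1$ and $\lambda\geq1$. By H\"older's inequality,
\[
\|1_{|x|\leq\lambda}\va\|_{p'}\lesssim\lambda^{1/3},\qquad
\|1_{|x|>\lambda}\va\|_2\leq\lambda^{-1}.
\]
We apply \eqref{disp2} to the first piece and the $TT^*$ bound to the second. On
the interval $\{t\geq0:\ \tau\leq\jb{t}\leq2\tau\}$, the norm of $e^{itH}\va$ in
$L^2_tW^{-d,p}$ is then at most $C(\tau^{-5/6}\lambda^{1/3}+\lambda^{-1})$, which
equals $2C\tau^{-5/8}$ for $\lambda=\tau^{5/8}$. As $3/5<5/8$, summing over
dyadic $\tau\geq1$ proves \eqref{lin2}.
\end{proof}

Since $[x,\Lambda^{-\mu}]$ is bounded on $L^2$, \eqref{boot} gives
$\|\jb{x}\Lambda^{-\mu}f\|_2\lesssim\ve$. Combining \eqref{lin1} and
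\eqref{int2}, we obtain
\begin{equation}\label{L4}
\|z(t)\|_{W^{k,4}}\lesssim\ve\jb{t}^{-3/4+\theta}.
\end{equation}

\subsection{A rough weighted bound}

\begin{lemma}\label{rough}
Under \eqref{standing}, $xf\in C([0,T],L^2)$. Under \eqref{boot},
\[
\|\jb{x}\sigma(t)\|_2+\|xf(t)\|_2\lesssim\ve\jb{t},\qquad
\|\jb{x}\cN(t)\|_{H^j}\lesssim\ve^2\jb{t}\quad\text{if }2j+4d+6\leq N .
\]
\end{lemma}

\begin{proof}
Let $w=\jb{x}/(1+\nu\jb{x})$, with $0<\nu\leq1$. This weight is bounded, it is at
least $1/2$, and its derivatives are bounded uniformly in $\nu$. Set
\[
V=(\sigma,v),\qquad Y=(\sigma,\Lambda^{-1}v),\qquad M=(\dv(\sigma u),F).
\]
The commutator estimate gives $\|wY\|_2\lesssim\|wV\|_2$. Since
$u=(1-\Delta)\Lambda^{-1}v$, we have pointwise
\[
|\p^\beta M|\lesssim\sum_{|\alpha|\leq j+3}|\p^\alpha Y|^2,\qquad|\beta|\leq j.
\]
This holds under \eqref{standing} for $j=0$, and under \eqref{boot} for the
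other values of $j$. On a unit cube $Q$, Sobolev's embedding and interpolation
give
\[
\|Y\|_{W^{j+3,4}(Q)}^2\lesssim\|Y\|_{H^{j+3+d}(Q)}^2
\lesssim\|Y\|_{L^2(Q)}\|Y\|_{W^{2j+2d+6,\infty}} .
\]
The weight is comparable to a constant on each cube. Summing the squares over a
tiling of $\R^d$, we find
\begin{equation}\label{wM}
\|w\,\p^\beta M\|_2\lesssim\|wV\|_2\,\|z\|_{W^{2j+3d+6,p}},\qquad|\beta|\leq j .
\end{equation}

The linear operator in \eqref{sysV} is skew-adjoint, with a smooth symbol of
order $2$, and $\Lambda^{-1}\n$ has a smooth symbol of order $0$. The $L^2$
estimate for $wV$, the commutator estimate and \eqref{wM} with $j=0$ yield
\[
\frac d{dt}\|wV\|_2\lesssim\|V\|_{H^1}+\|wM\|_2\lesssim\|z\|_{H^1}+h\|wV\|_2 .
\]
We apply Gronwall's lemma and let $\nu\to0$. Thus $\jb{x}V$ is bounded in $L^2$
on $[0,T]$, and under \eqref{boot} its norm is $O(\ve\jb{t})$, by
\eqref{integrable}. The bound on $xf$ follows from \eqref{hardy} and \eqref{xH}.
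The bound on $\jb{x}\cN$ follows from \eqref{wM}, because the symbol of
$|D|\Lambda^{-1}$ is bounded and Lipschitz. For $j=0$ the same argument shows,
under \eqref{standing} alone, that $\p_t(xf)=xe^{-itH}\cN$ is bounded in $L^2$ on
$[0,T]$. Hence $xf$ is continuous.
\end{proof}

\subsection{The cubic terms}

Write $F=F_2+F_3$, where
\[
F_2=-\frac12|u|^2-\frac12g''(1)\sigma^2
+K'(1)\Big(\sigma\Delta\sigma+\frac12|\n\sigma|^2\Big).
\]
We express $\sigma$ and $u$ in terms of $z^\pm$ in the quadratic part of
\eqref{eqz}. As both terms of $\cN$ have a factor $|D|$,
\begin{equation}\label{split}
\cN=\sum_{\iota_1,\iota_2=\pm}|D|\,m_{\iota_1\iota_2}[z^{\iota_1},z^{\iota_2}]+R,
\qquad m_{\iota_1\iota_2}\in\cA,\quad R=-i|D|\Lambda^{-1}F_3 .
\end{equation}
By Taylor's formula, $|F_3|\lesssim\kappa^2|\sigma|$. So \eqref{xH} and Lemma
\ref{rough} give, under \eqref{boot},
\begin{equation}\label{cubic}
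\|xe^{-itH}R\|_{H^{-1}}\lesssim\|xF_3\|_2+\jb{t}\|F_3\|_2\lesssim\ve\jb{t}h^2 .
\end{equation}

\section{Quadratic terms and end of the proof}\label{secquad}

\subsection{An identity for the phases}

\begin{lemma}\label{identity}
Let $\iota_1,\iota_2\in\{+,-\}$ and
$\Omega=H(\xi)-\iota_1H(\eta)-\iota_2H(\xi-\eta)$. There are vectors
$A,B_1,\dots,B_d$, with components in $\cA$, such that
\[
|\xi|\,\n_\xi\Omega=A\,\Omega+\sum_{i=1}^dB_i\,\p_{\eta_i}\Omega .
\]
\end{lemma}

\begin{proof}
Introduce the following elements of $\cA$, where $j=1,2$:
\begin{gather*}
r=|\xi|,\qquad e=\xi/r,\qquad y=\jb{\xi},\qquad c=2y-1/y,\\
s_j=\iota_j|\xi_j|,\qquad e_j=\xi_j/s_j,\qquad y_j=\jb{\xi_j},\qquad
c_j=2y_j-1/y_j .
\end{gather*}
The vectors $e,e_1,e_2$ have length one, the functions $y,y_j,c_j$ are regular
and at least $1$, and
\[
\Omega=ry-s_1y_1-s_2y_2,\qquad\n_\xi\Omega=ce-c_2e_2,\qquad
\n_\eta\Omega=c_2e_2-c_1e_1 .
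\]
We write $\equiv$ for equality modulo the ideal of $\cA$ generated by the
components of $\n_\eta\Omega$. First,
\[
(y_2-y_1)\Big(2+\frac1{y_1y_2}\Big)(c_1+c_2)=c_2^2-c_1^2
=(c_1e_1+c_2e_2)\cdot\n_\eta\Omega\equiv0 .
\]
The second and third factors on the left are invertible in $\cA$. Hence
$y_1\equiv y_2$ and $c_1\equiv c_2$. Since $c_1e_1\equiv c_2e_2$ and $c_2$ is
invertible, also $e_1\equiv e_2$. With $s=s_1+s_2$, we deduce
\[
\Omega\equiv ry-sy_2,\qquad re=s_1e_1+s_2e_2\equiv se_2 .
\]
Let $\gamma=e\cdot e_2$. The scalar products of the last relation with $e$ and
with $e_2$ are $r\equiv s\gamma$ and $r\gamma\equiv s$. Therefore
$re_2\equiv\gamma se_2\equiv\gamma re\equiv se$, and
\[
\Omega\,e\equiv r(ye-y_2e_2),\qquad\Omega\,e_2\equiv r(ye_2-y_2e).
\]
It follows that
\[
\Big(2e+\frac{e_2}{yy_2}\Big)\Omega
\equiv r\Big(2ye-2y_2e_2+\frac{e_2}{y_2}-\frac ey\Big)=r\,\n_\xi\Omega .
\]
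This is the claim, with $A=2e+e_2/(yy_2)$.
\end{proof}

\subsection{The weighted norm}

\begin{prop}\label{weighted}
Under \eqref{boot}, there is a function $b$ with $b(0)=0$ such that
\[
\|b(t)\|_2\lesssim\ve^2\jb{t}^{-1/2+2\theta},\qquad
\|\p_t(xf-b)\|_{H^{-\mu}}\lesssim\ve\big(\jb{t}^\theta h+\jb{t}h^2\big).
\]
\end{prop}

\begin{proof}
We have $\p_t(xf)=xe^{-itH}\cN$, and the contribution of $R$ is bounded in
\eqref{cubic}. Fix one of the four quadratic terms of \eqref{split}, and write
$m=m_{\iota_1\iota_2}$ and $f_j=f^{\iota_j}$. For a symbol $m'$, let
\[
I_{m'}(\va,\psi)=\int e^{-it\Omega}m'\,\widehat\va(\eta)\widehat\psi(\xi-\eta)\,d\eta .
\]
This is the Fourier transform of
$e^{-itH}m'[e^{i\iota_1tH}\va,e^{i\iota_2tH}\psi]$. The contribution of our term
to $\p_t\widehat{xf}$ is $i\n_\xi I_{|\xi|m}(f_1,f_2)$. By Lemma \ref{identity},
\[
|\xi|\,\n_\xi e^{-it\Omega}
=A\,t\p_te^{-it\Omega}+\sum_iB_i\,\p_{\eta_i}e^{-it\Omega}.
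\]
We use the product rule in $t$ and integrate by parts in $\eta$. With
$\Phi=\widehat{f_1}(\eta)\widehat{f_2}(\xi-\eta)$, this gives
\begin{equation}\label{ipp}
\begin{aligned}
\n_\xi I_{|\xi|m}(f_1,f_2)={}&\p_t\big(tI_{mA}(f_1,f_2)\big)\\
&-tI_{mA}(\p_tf_1,f_2)-tI_{mA}(f_1,\p_tf_2)\\
&+\int e^{-it\Omega}\Big(\n_\xi(|\xi|m\Phi)-\sum_i\p_{\eta_i}(mB_i\Phi)
-mA\Phi\Big)d\eta .
\end{aligned}
\end{equation}
The integration by parts is legitimate. Indeed $f\in H^\infty$ and $xf\in L^2$,
so by \eqref{deriv} and \eqref{hardy} the functions $mB_i\Phi$ belong to
$W^{1,1}$ in the variable $\eta$. We now treat the three lines of \eqref{ipp}.

\emph{First line.} Define $\widehat b$ as the sum, over the four choices of
signs, of $itI_{mA}(f_1,f_2)$. By Lemma \ref{bilinear} and \eqref{L4},
\[
\|b\|_2\lesssim t\|z\|_{W^{\ell,4}}^2\lesssim\ve^2\jb{t}^{-1/2+2\theta}.
\]

\emph{Second line.} Since $\p_tf=e^{-itH}\cN$, Lemma \ref{bilinear} with $j=\mu$
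and \eqref{estN} bound its contribution in $H^{-\mu}$ by
$Ct\,h\|\cN\|_2\lesssim\ve t\,h^2$.

\emph{Third line.} By \eqref{deriv}, it is a finite sum of terms
$I_{m'}(\va^{\iota_1},f_2)$ and $I_{m'}(f_1,\va^{\iota_2})$, with $m'\in\cA$ and
$\va\in\{f,\ x_if,\ |D|^{-1}f\}$. For each such $\va$, \eqref{boot},
\eqref{hardy} and Lemma \ref{rough} give
\[
\|\va\|_{H^{-\mu}}\lesssim\|\jb{x}\Lambda^{-\mu}f\|_2+\|f\|_2\lesssim\ve,\qquad
\|\va\|_2\lesssim\ve\jb{t}.
\]
By \eqref{int1}, $\|\va\|_{H^{\ell-\mu}}\lesssim\ve\jb{t}^\theta$. Lemma
\ref{bilinear} with $j=\mu$ then bounds the contribution of this line in
$H^{-\mu}$ by $C\ve\jb{t}^\theta h$.
\end{proof}

Integrating in time with \eqref{integrable}, we obtain
\begin{equation}\label{xf}
\int_0^T\|\p_t(xf-b)\|_{H^{-\mu}}dt\lesssim\ve^2,\qquad
\sup_{0\leq t\leq T}\|xf(t)\|_{H^{-\mu}}\lesssim\delta+\ve^2 .
\end{equation}

\subsection{The decay}

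\begin{prop}\label{decay}
Under \eqref{boot}, $\|\jb{t}^{4/7}h\|_{L^2(0,T)}\lesssim\delta+\ve^2$.
\end{prop}

\begin{proof}
Split $\Lambda^{-\mu}f=\va_1+\va_2$, where
$\va_2=\jb{x}^{-2}\,x\cdot\Lambda^{-\mu}b$. Then
\[
\jb{x}^2\va_1=\Lambda^{-\mu}f
+x\cdot\big(\Lambda^{-\mu}(xf-b)+[x,\Lambda^{-\mu}]f\big).
\]
Using $b(0)=0$, \eqref{xf}, and $\|\p_tf\|_2\lesssim\ve h$, we find
\[
\|\jb{x}\va_1(0)\|_2+\int_0^T\|\jb{x}\p_s\va_1(s)\|_2\,ds\lesssim\delta+\ve^2 .
\]
Write $\va_1(t)=\va_1(0)+\int_0^T1_{s<t}\,\p_s\va_1(s)\,ds$. Minkowski's
inequality and \eqref{lin2} give
\[
\big\|\jb{t}^{3/5}e^{itH}\va_1(t)\big\|_{L^2([0,T],W^{-2d,p})}
\lesssim\delta+\ve^2 .
\]
For $\va_2$ we use \eqref{lin1} and $\|\jb{x}\va_2\|_2\leq\|b\|_2$:
\[
\jb{t}^{3/5}\|e^{itH}\va_2(t)\|_{W^{-2d,p}}
\lesssim\ve^2\jb{t}^{3/5-5/4+2\theta}.
\]
The last exponent is less than $-1/2$. Altogether,
\[
\big\|\jb{t}^{3/5}z\big\|_{L^2([0,T],W^{-\mu-2d,p})}\lesssim\delta+\ve^2 .
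\]
Since $4/7+\theta=3/5$, the result follows from \eqref{int2} and \eqref{HN}.
\end{proof}

\subsection{Global existence}

By \eqref{HN}, \eqref{xf} and Proposition \ref{decay}, the assumption
\eqref{boot} implies
\[
\|z\|_{X_T}\leq C_0(\delta+\ve^2),
\]
with $C_0$ independent of $T$, $\delta$ and $\ve$. We take $C_0\geq1$ so large
that $\|z\|_{X_0}\leq C_0\delta$. For $\ve=4C_0\delta$ and $\delta$ small, the
right hand side is at most $\ve/2$. By Lemma \ref{rough}, $\|z\|_{X_T}$ is
continuous in $T$ as long as \eqref{standing} holds. Hence \eqref{boot} and
\eqref{standing} persist during the whole lifespan, which is infinite by Theorem
\ref{local}, and $|\rho-1|\leq1/2$. This proves Theorem \ref{thlow}. \qed

\subsection{Scattering}

We finally justify Remark \ref{rmqscat}. In both theorems,
$\int_\tau^\infty\kappa\lesssim\tau^{-3/70}$ for $\tau\geq1$. By \eqref{estN},
\[
\|f(t)-f(\tau)\|_{H^{N-2}}\lesssim\tau^{-3/70},\qquad t\geq\tau\geq1 .
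\]
Interpolating with the bound in $H^N$, we see that $f(t)$ converges in $H^s$ for
$s<N$.

In the setting of Theorem \ref{thlow}, let $1\leq\tau\leq t\leq2\tau$ and
$j=50\mu$, so that $2j+4d+6\leq N$. Proposition \ref{weighted} and
\eqref{integrable} give the first bound below. Lemma \ref{rough}, \eqref{xH} and
\eqref{estN} give the second:
\[
\|xf(t)-xf(\tau)\|_{H^{-\mu}}\lesssim\tau^{-3/70},\qquad
\|xf(t)-xf(\tau)\|_{H^j}\lesssim\tau^2 .
\]
By interpolation, $\|xf(t)-xf(\tau)\|_2\lesssim\tau^{-1/357}$. This is summable
over dyadic $\tau$, so $xf(t)$ converges in $L^2$. All these bounds are uniform
with respect to the mollification of Section \ref{secenergy}, and pass to the
weak limit.

\begin{thebibliography}{99}

\bibitem{A} C. Audiard, On the time of existence of solutions of the
Euler-Korteweg system, \emph{Ann. Fac. Sci. Toulouse Math.} 30 (2021),
1139--1183.

\bibitem{AH} C. Audiard and B. Haspot, Global well-posedness of the
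Euler-Korteweg system for small irrotational data, \emph{Comm. Math. Phys.} 351
(2017), 201--247. Theorem numbers refer to arXiv:1602.07321.

\bibitem{AH2} C. Audiard and B. Haspot, From the Gross-Pitaevskii equation to
the Euler Korteweg system, existence of global strong solutions with small
irrotational initial data, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018).

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, On the
well-posedness for the Euler-Korteweg model in several space dimensions,
\emph{Indiana Univ. Math. J.} 56 (2007), 1499--1579.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, Global solutions for 3D
quadratic Schr\"odinger equations, \emph{Int. Math. Res. Not.} (2009), 414--432.

\bibitem{GMS2} P. Germain, N. Masmoudi and J. Shatah, Global solutions for the
gravity water waves equation in dimension 3, \emph{Ann. of Math.} 175 (2012),
691--754.

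\bibitem{GP} Y. Guo and B. Pausader, Global smooth ion dynamics in the
Euler-Poisson system, \emph{Comm. Math. Phys.} 303 (2011), 89--125.

\bibitem{GHN} Z. Guo, Z. Hani and K. Nakanishi, Scattering for the 3D
Gross-Pitaevskii equation, \emph{Comm. Math. Phys.} 359 (2018), 265--295.

\bibitem{GNT1} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering for the
Gross-Pitaevskii equation, \emph{Math. Res. Lett.} 13 (2006), 273--285.

\bibitem{GNT3} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering theory for
the Gross-Pitaevskii equation in three dimensions, \emph{Commun. Contemp. Math.}
11 (2009), 657--707.

\bibitem{KMV} R. Killip, J. Murphy and M. Visan, The initial-value problem for
the cubic-quintic NLS with non-vanishing boundary conditions, arXiv:1702.04413.

\bibitem{KP} S. Klainerman and G. Ponce, Global, small amplitude solutions to
nonlinear evolution equations, \emph{Comm. Pure Appl. Math.} 36 (1983),
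133--141.

\bibitem{KTY} H. Kurabe, R. Takada and T. Yoshizawa, Lower bounds for the
lifespan of solutions to the Euler-Korteweg equations, arXiv:2609.21244.

\bibitem{PS} F. Pusateri and J. Shatah, Space-time resonances and the null
condition for first-order systems of wave equations, \emph{Comm. Pure Appl.
Math.} 66 (2013), 1495--1540.

\bibitem{Sh} J. Shatah, Global existence of small solutions to nonlinear
evolution equations, \emph{J. Differential Equations} 46 (1982), 409--425.

\bibitem{Song} Z. Song, Global existence of Euler-Korteweg equations with the
non-monotone pressure, arXiv:2307.06511.

\bibitem{Taylor} M. E. Taylor, \emph{Tools for PDE}, Mathematical Surveys and
Monographs 81, American Mathematical Society, 2000.

\end{thebibliography}
\end{document}
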